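# A short proof of well-posedness and of the global attractor for a parabolic equation with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rezounenko's theorems on strong solutions and the global attractor for $\dot u+Au+du=b(Bu(t-\eta(u_t)))$. One Cauchy–Schwarz inequality for Fourier coefficients gives the regularity and compactness needed. Solutions and the attractor then come from the same passage to the limit. We also correct two points in the original statements. The invariance hypothesis of the attractor theorem never holds, and we prove the conclusion without it. Uniqueness can fail when $b$ is only locally Lipschitz, and we prove it under a weaker condition than the one the original proof uses.

## 1. Setting and theorem

Let $\Omega$ be a bounded domain and $H=L^2(\Omega)$, with norm $\|\cdot\|$. Let $A$ be positive and self-adjoint with compact resolvent. Choose an orthonormal basis with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $x=\sum\hat x_ke_k$ put
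$$\|x\|_s^2=\sum_k\lambda_k^{2s}\hat x_k^2,\qquad \langle x,y\rangle=\sum_k\hat x_k\hat y_k,$$
and let $H_s=D(A^s)$ be the corresponding spaces. Fix $d\ge0$ and $r>0$, and write $\Lambda=A+d$ and $\mu_k=\lambda_k+d$.

The space of histories is
$$X=\{\varphi\in C([-r,0];H_{-1/2}):\varphi(0)\in H_{1/2}\},\qquad \|\varphi\|_X=\max_\theta\|\varphi(\theta)\|_{-1/2}+\|\varphi(0)\|_{1/2}.$$
Let $\rho$ be its metric. Let $\operatorname{Lip}\varphi$ be the Lipschitz constant of $\varphi$ as a map into $H_{-1/2}$, and set
$$\mathcal L=\{\varphi\in X:\operatorname{Lip}\varphi<\infty\},\qquad \mathcal L_R=\{\varphi\in X:\operatorname{Lip}\varphi\le R\}.$$

With $u_t(\theta)=u(t+\theta)$, the problem is
$$\dot u+\Lambda u=F(u_t),\quad u_0=\varphi,\qquad\text{where } F(\psi)=g\big(\psi(-\eta(\psi))\big),\quad g(x)=b\circ(Bx).\tag{1}$$
We always assume:

**(H)** The function $b:\mathbb R\to\mathbb R$ is bounded and continuous. The map $B:H_{-1/2}\to H$ is Lipschitz. The delay $\eta:X\to[0,r]$ is Lipschitz, with constant $L_\eta$.

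The hypotheses of Rezounenko's paper [R] imply (H). There $b$ is bounded and locally Lipschitz. The maps $B$ and $\eta$ are given on $H$ and $C([-r,0];H)$, and are Lipschitz for the norms of $H_{-1/2}$ and $C([-r,0];H_{-1/2})$. They extend uniquely to these spaces by density, as they must for (1) to make sense on $\mathcal L$.

For uniqueness and continuous dependence we also use:

**(U)** The map $g:H_{-1/2}\to H$ is Lipschitz on bounded sets.

This holds if $b$ is Lipschitz. It also holds if $b$ is locally Lipschitz and $B$ maps bounded sets to bounded subsets of $L^\infty(\Omega)$. An integral operator whose kernel satisfies $\sup_x\|k(x,\cdot)\|_{1/2}<\infty$ has this property.

As in [R], a *strong solution* on $[0,T]$ is a function
$$u\in C([-r,T];H_{-1/2})\cap C([0,T];H_{1/2})\cap L^2(0,T;H_1)$$
such that $\dot u\in L^\infty(0,T;H_{-1/2})$, $u_0=\varphi$, and
$$-\int_0^T\langle u,\dot v\rangle\,dt+\int_0^T\langle\Lambda u,v\rangle\,dt=\langle\varphi(0),v(0)\rangle+\int_0^T\langle F(u_t),v\rangle\,dt\tag{2}$$
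for all $v\in L^2(0,T;H)$ with $\dot v\in L^2(0,T;H_{-1})$ and $v(T)=0$. A *global solution* is a strong solution on every $[0,T]$. A *global attractor* of a semigroup $S_t$ is a compact set $\mathfrak A$ that satisfies $S_t\mathfrak A=\mathfrak A$ and attracts each bounded set uniformly.

**Theorem.** *Assume (H).*

**(a)** *Every $\varphi\in X$ has a global solution. Every strong solution on $[0,T]$ satisfies $\dot u\in L^2(0,T;H)\cap C([0,T];H_{-1/2})$.*

**(b)** *Assume also (U). For $\varphi\in\mathcal L$ the strong solution is unique on every $[0,T]$, and $S_t\varphi=u_t$ is a jointly continuous semigroup on $(\mathcal L,\rho)$. If $\eta$ is constant, this holds with $X$ in place of $\mathcal L$.*

**(c)** *There is a nonempty $\rho$-compact set $\mathfrak A$, contained in some $\mathcal L_R$, such that $\operatorname{dist}_\rho(u_t,\mathfrak A)\to0$ as $t\to\infty$, uniformly over all global solutions with $u(0)$ in a given bounded subset of $H_{1/2}$. If solutions with data in $\mathcal L$ are unique, as they are under (U), then $\mathfrak A$ is the global attractor of $S_t$ on $(\mathcal L,\rho)$.*

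## 2. Previous results and what is new

**The original results.** All references to [R] are to the arXiv version. It has two main results.

- Theorem 1 states that for $\varphi\in\mathcal L$ there is a unique strong solution, and that $\dot u\in L^2(0,T;H)$.
- Theorem 2 gives a global attractor in $(\mathcal L_{R^0},\rho)$. It assumes a hypothesis **(H.I)**: $\mathcal L_{R^0}$ is positively invariant for some $R^0$ exceeding the radius $\widehat R_\alpha$ of an absorbing ball.

**Later work.** Rezounenko and Zagalak [RZ] take $b$ globally Lipschitz and obtain an attractor on a manifold of compatible $C^1$ histories. Chueshov and Rezounenko [CR] treat a more general equation with $H$-continuous histories, and also obtain finite-dimensional attractors. Neither paper needs (H.I). Both use the Galerkin method, as does Wang's recent existence theorem for fast-growing nonlinearities [W].

There are also fixed-point approaches. Schauder's theorem gives mild solutions in [R2], where uniqueness uses an extra condition on the delay. Contraction arguments give local solutions in [KR] and [AW], under compatibility conditions on the history. These results do not give the statements above for all data in $\mathcal L$.

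**What is new.** The main contribution is the proof in Sections 3 and 4. It compares with the earlier proofs as follows.

| Step | [R], [RZ], [CR] | Here |
|---|---|---|
| Approximation | Galerkin systems, the theory of ODEs with state-dependent delay, continuation | An explicit recursion, global in time |
| Passage to the limit | Weak-* compactness and an Aubin–Lions type theorem | Scalar Arzelà–Ascoli |
| Regularity | Energy estimates and the Lions–Magenes embedding | Inequality (4) |
| Attractor | Further estimates, a compact absorbing set, an abstract attractor theorem | The same limit as for existence |

The proof uses no fixed-point theorem, no theory of analytic semigroups or maximal regularity, and no result about delay equations or attractors.

The statement also differs from [R] in two ways.

1. Hypothesis (H.I) never holds (Example 1), so Theorem 2 of [R] is vacuous as printed. Part (c) proves its conclusion on all of $\mathcal L$ without that hypothesis.
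2. Theorem 1 of [R] is stated for locally Lipschitz $b$, but its proof uses a global Lipschitz constant $L_b$. The printed uniqueness claim is false (Example 2), so some additional condition is necessary. Condition (U) covers the globally Lipschitz case. Existence, regularity and attraction are proved here under weaker hypotheses than the printed ones.

**Credit for the ingredients.** Measuring Lipschitz continuity in $H_{-1/2}$ is Rezounenko's idea. Estimate (8) is his version of the "almost Lipschitz" estimate of [MNP]. The retarded approximations are Tonelli's [T]. Describing an attractor by complete trajectories, with or without uniqueness, is standard; see [Z]. Inequality (4) is elementary and classical.

## 3. The linear equation

Let $\mathcal C=C(\mathbb R;H_{1/2})$, with the metrizable topology of locally uniform convergence. For $w\in\mathcal C$,
$$\|w_t\|_X\le\kappa\max_{t-r\le s\le t}\|w(s)\|_{1/2},\qquad \kappa=1+\lambda_1^{-1}.\tag{3}$$

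For bounded measurable $f:\mathbb R\to H$, define $w=Gf$ by
$$\hat w_k(t)=\int_{-\infty}^te^{-\mu_k(t-s)}\hat f_k(s)\,ds.$$
The operator $G$ commutes with translations, and $Gf(t)$ depends only on the values of $f$ before time $t$. Since $\mu_k\ge\lambda_k$ and $\int_0^\infty e^{-\lambda_ks}ds=1/\lambda_k$, the Cauchy–Schwarz inequality gives
$$\lambda_k\hat w_k(t)^2\le\int_{-\infty}^te^{-\lambda_k(t-s)}\hat f_k(s)^2\,ds.\tag{4}$$

**Lemma 1.**

(i) *If $\sup_t\|f(t)\|\le M$, then $Gf\in\mathcal C$ and $\|Gf(t)\|_{1/2}\le M\lambda_1^{-1/2}$.*

(ii) *If $\sup_{n,t}\|f^n(t)\|\le M$, then a subsequence of $Gf^n$ converges in $\mathcal C$. If along this subsequence $f^n(t)\to f(t)$ in $H$ for almost every $t$, then the limit is $Gf$.*

(iii) *If $f=0$ on $(-\infty,0)$ and $t\ge 0$, then both $\|Gf(t)\|_{1/2}^2$ and $\int_0^t\|Gf\|_1^2\,ds$ are at most $\int_0^t\|f\|^2\,ds$.*

*Proof.* Let $\sup\|f\|\le M$ and $w=Gf$. Summing (4) over $k\ge N$ gives
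$$\sum_{k\ge N}\lambda_k\hat w_k(t)^2\le\int_{-\infty}^te^{-\lambda_N(t-s)}\|f(s)\|^2\,ds\le\frac{M^2}{\lambda_N}.\tag{5}$$
So the series for $w$ converges in $H_{1/2}$, uniformly in $t$ and $f$. Also $|\hat w_k|\le M/\mu_k$ and $\hat w_k'=\hat f_k-\mu_k\hat w_k$ almost everywhere, so each $\hat w_k$ is $2M$-Lipschitz. This proves (i).

For (ii), the Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which every coefficient converges locally uniformly. By (5), this subsequence converges in $\mathcal C$. Dominated convergence identifies each coefficient of the limit.

The first bound in (iii) is (4) summed over $k$. For the second, multiply (4) by $\lambda_k$, integrate in time, exchange the two integrals, and sum over $k$. ∎

For $\varphi\in X$, let $z^\varphi=\varphi$ on $[-r,0]$ and $z^\varphi(t)=\sum_k e^{-\mu_kt}\hat\varphi_k(0)e_k$ for $t\ge0$. The series converges uniformly in $H_{1/2}$, so $z^\varphi\in C([0,\infty);H_{1/2})$. Term by term, for $t\ge0$,
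$$\|z^\varphi(t)\|_{1/2}\le e^{-\lambda_1t}\|\varphi(0)\|_{1/2},\qquad \|z^\varphi_t\|_X\le\|\varphi\|_X,\qquad \int_0^\infty\|z^\varphi\|_1^2\,ds\le\tfrac12\|\varphi(0)\|_{1/2}^2.\tag{6}$$

**Lemma 2.** *Let $f\in C([0,T];H)$, extended by zero to $\mathbb R$. For $u:[-r,T]\to H_{-1/2}$ with $u_0=\varphi\in X$, the following are equivalent:*

(A) *$u$ is a strong solution with $f(t)$ in place of $F(u_t)$;*

(B) *each $\hat u_k$ is $C^1$ on $[0,T]$ and satisfies $\hat u_k'+\mu_k\hat u_k=\hat f_k$;*

(C) *$u=z^\varphi+Gf$ on $[-r,T]$.*

*In that case $\dot u=f-\Lambda u\in L^2(0,T;H)\cap C([0,T];H_{-1/2})$.*

*Proof.* Testing (2) with $v=\chi e_k$, where $\chi\in C_c^\infty(0,T)$, shows that (A) implies (B). Solving the scalar equations shows that (B) and (C) are equivalent.

Assume (B) and (C). By Lemma 1 and (6), $u\in C([0,T];H_{1/2})\cap L^2(0,T;H_1)$. Hence $f-\Lambda u$ lies in $C([0,T];H_{-1/2})\cap L^2(0,T;H)$. It is the derivative of $u$, because $u(t)=u(0)+\int_0^t(f-\Lambda u)\,ds$ holds coefficientwise.

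To obtain (2), multiply (B) by $\hat v_k$, integrate by parts, and sum over $k$. All the series converge by Cauchy–Schwarz. For the boundary term, note that $v(0)\in H_{-1/2}$, since $\lambda_k^{-1}\hat v_k(0)^2=-2\int_0^T\hat v_k\,\lambda_k^{-1}\hat v_k'\,dt$ is summable. ∎

## 4. Proof of the theorem

Put $M=|\Omega|^{1/2}\sup|b|$, so that $\|F\|\le M$.

The map $F:X\to H$ is continuous. Indeed, if $\psi^n\to\psi$ in $X$, then $\psi^n(-\eta(\psi^n))\to\psi(-\eta(\psi))$ in $H_{-1/2}$, so the images under $B$ converge in $L^2$. Composition with the bounded continuous function $b$ preserves this convergence, by dominated convergence along almost everywhere convergent subsequences.

For a strong solution, $t\mapsto u_t$ is continuous into $X$. The same is true of any function $z^\varphi+w$ with $w\in\mathcal C$. By Lemma 2, a function $u$ with this continuity property solves (1) if and only if
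$$u=z^\varphi+Gf,\qquad f(t)=F(u_t)\ \text{ for }t\ge0,\qquad f(t)=0\ \text{ for }t<0.\tag{7}$$
By (B), forward time translates of solutions are solutions.

### (a) Existence

Retard the right-hand side by $1/n$:
$$u^n=z^\varphi+Gf^n,\qquad f^n(t)=F(u^n_{t-1/n})\ \text{ for }t\ge1/n,\qquad f^n(t)=0\ \text{ for }t<1/n.$$
This defines $f^n$ successively on the intervals $[j/n,(j+1)/n)$, and $\|f^n\|\le M$.

By Lemma 1(ii), $Gf^n\to w$ in $\mathcal C$ along a subsequence. Put $u=z^\varphi+w$. For $t>0$, (3) gives
$$\|u^n_{t-1/n}-u_t\|_X\le\|(Gf^n-w)_{t-1/n}\|_X+\|u_{t-1/n}-u_t\|_X\to0.$$
Hence $f^n(t)\to F(u_t)$ for $t>0$, and Lemma 1(ii) gives (7). The regularity of $\dot u$ is part of Lemma 2.

### (b) Uniqueness and continuity

Let $u$ and $v$ be strong solutions on $[0,T]$ with $u_0=\varphi\in\mathcal L$ and $v_0=\psi\in X$. Put $\delta(t)=\|u_t-v_t\|_X$.

By (a), $u:[-r,T]\to H_{-1/2}$ is Lipschitz, say with constant $K$. In particular $u_t\in\mathcal L$. By (6), (7) and Lemma 1(i), both solutions stay in the ball of $H_{-1/2}$ of radius $\max(\|\varphi\|_X,\|\psi\|_X)+M\lambda_1^{-3/2}$. Let $L$ be a Lipschitz constant for $g$ on this ball. Adding and subtracting $u(t-\eta(v_t))$ gives
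$$\|F(u_t)-F(v_t)\|\le L\big(K|\eta(u_t)-\eta(v_t)|+\delta(t)\big)\le L(1+KL_\eta)\,\delta(t).\tag{8}$$

Subtract the two formulas (7), and apply (6), (3) and Lemma 1(iii). With $c=\kappa L(1+KL_\eta)$, we obtain
$$\delta(t)\le\delta(0)+c\Big(\int_0^t\delta(s)^2\,ds\Big)^{1/2}.$$
Squaring and applying Gronwall's inequality gives
$$\|u_t-v_t\|_X\le\sqrt2\,e^{c^2t}\,\|\varphi-\psi\|_X\qquad(0\le t\le T).\tag{9}$$

This proves uniqueness, and hence the semigroup property. For fixed $\varphi$ and $T$, one constant $c$ serves all $\psi$ with $\|\psi-\varphi\|_X\le1$. So (9) and the continuity of $t\mapsto u_t$ give joint continuity. If $\eta$ is constant, the term containing $K$ is absent from (8), and any $\varphi\in X$ is allowed.

### (c) The attractor

Define
$$\mathcal E=\{w\in\mathcal C:\ w=G[t\mapsto F(w_t)]\},\qquad \mathfrak A=\{w_0:w\in\mathcal E\}.$$
The set $\mathcal E$ is invariant under all translations. It is compact by Lemma 1(ii), since $w^n\to w$ in $\mathcal C$ implies $F(w^n_t)\to F(w_t)$ for every $t$. By (3), $\mathfrak A$ is compact in $X$.

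Each $w\in\mathcal E$ satisfies (B) on all of $\mathbb R$ with $f(t)=F(w_t)$. It is therefore a solution starting from any initial time, and $\dot w=F(w_t)-\Lambda w$. By Lemma 1(i), $\dot w$ is bounded in $H_{-1/2}$, uniformly over $\mathcal E$. Thus $\mathfrak A$ lies in some $\mathcal L_R$.

Now let $u^n$ be global solutions with $\|u^n(0)\|_{1/2}\le a$, and let $t_n\to\infty$. Put $f^n(t)=F(u^n_{t_n+t})$ for $t\ge-t_n$, and $f^n(t)=0$ otherwise. By (6) and (7),
$$\|u^n(t_n+t)-Gf^n(t)\|_{1/2}\le a\,e^{-\lambda_1(t_n+t)}\qquad(t\ge-t_n).$$
By Lemma 1(ii), $Gf^n\to w$ in $\mathcal C$ along a subsequence. Then $u^n(t_n+\cdot)\to w$ locally uniformly in $H_{1/2}$, so $f^n(t)\to F(w_t)$ for every $t$. Lemma 1(ii) now gives $w\in\mathcal E$, and therefore
$$u^n_{t_n}\to w_0\in\mathfrak A\quad\text{in }X.$$
Such sequences exist by (a), so $\mathfrak A$ is nonempty. No such sequence can stay at a positive distance from $\mathfrak A$, which is the claimed uniform attraction.

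Finally, suppose solutions with data in $\mathcal L$ are unique. Then $S_tw_0=w_t$ for $w\in\mathcal E$, and translation invariance of $\mathcal E$ gives $S_t\mathfrak A=\mathfrak A$. ∎

## 5. Recovering the earlier statements

**Theorem 1 of [R]**, with the necessary correction to uniqueness, is contained in (a) and (b).

**The absorbing ball (Lemma 1 of [R]).** Let $\frac12<\alpha<1$, and let $w=Gf$ with $\|f\|\le M$. By (5), the indices with $2^j\le\lambda_k/\lambda_1<2^{j+1}$ contribute at most
$$(2^{j+1}\lambda_1)^{2\alpha-1}\,\frac{M^2}{2^j\lambda_1}$$
to $\|w(t)\|_\alpha^2$. This is summable over $j\ge0$. So $w$ is continuous in $H_\alpha$, with a bound independent of $f$ and $t$. Also $z^\varphi$ is continuous in $H_\alpha$ for $t>0$, and
$$\|z^\varphi(t)\|_\alpha\le\|\varphi(0)\|_{1/2}\sup_{\lambda\ge\lambda_1}\lambda^{\alpha-1/2}e^{-\lambda t}\to0\qquad(t\to\infty).$$
Together with $\dot u=F(u_t)-\Lambda u$, this shows that a ball in
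$$V_\alpha=C^1([-r,0];H_{-1/2})\cap C([-r,0];H_\alpha)$$
absorbs all bounded sets of initial data.

**Theorem 2 of [R].** That statement presupposes that $S_t$ is defined. Let $\widehat R_\alpha$ be the radius of any ball of $V_\alpha$ that absorbs the sets bounded in the norm $\|\varphi\|_X+\operatorname{Lip}\varphi$. The set $\mathfrak A$ is invariant and bounded in this norm, so it lies in that ball. Hence $\mathfrak A\subset\mathcal L_{R^0}$ for $R^0>\widehat R_\alpha$. By (c), it is the global attractor on the positively invariant set
$$Y=\{\varphi\in\mathcal L:\ S_t\varphi\in\mathcal L_{R^0}\text{ for all }t\ge0\}.$$
Hypothesis (H.I) says exactly that $Y=\mathcal L_{R^0}$, so Theorem 2 follows.

Under (U), the space $(Y,\rho)$ is complete, because $\mathcal L_{R^0}$ is closed in the Banach space $X$ and each $S_t$ is continuous. So we obtain a complete phase space without (H.I), and without the cut-off of the nonlinearity used in [R, §3.1].

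**Theorem 4 of [R]** (constant delay, phase space $X$) follows under (U) from (a)–(c) and the bound in $V_\alpha$.

**The stronger norm of [RZ].** In the proof of (c), $u^n_{t_n+t}\to w_t$ in $X$ uniformly for $t\in[-r,0]$. Since $F$ is continuous and $\dot u=F(u_t)-\Lambda u$, the derivatives also converge uniformly in $H_{-1/2}$. The same applies to convergent sequences in $\mathcal E$. So $\mathfrak A$ is compact and attracting in the norm $\|\varphi\|_X+\operatorname{Lip}\varphi$ as well. This gives the attractor of [RZ, Theorem 2] without its restriction $q=0$: the delay may depend on $\varphi(0)$ through the $H_{1/2}$ norm.

## 6. Two examples

**Example 1: (H.I) never holds.** Take the constant history $\varphi\equiv ae_1$ with $a>0$. It belongs to every $\mathcal L_R$. By (B), any solution satisfies $|\hat u_1'(0)|\ge\mu_1a-M$. Hence
$$\operatorname{Lip}u_t\ge\lambda_1^{-1/2}(\mu_1a-M)\qquad(0<t\le r).$$
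This exceeds $R$ when $a$ is large. So no $\mathcal L_R$ is positively invariant.

**Example 2: a bounded, locally Lipschitz $b$ does not ensure uniqueness.** Let $\Omega=(0,1)$, and let $A=1-\partial_x^2$ with Neumann boundary conditions, so that $e_1\equiv1$ and $\lambda_1=1$. Take $d=0$, $\eta\equiv0$ and $\varphi\equiv e_1$. Let $h=n$ on $(2^{-n},2^{1-n})$ for $n\ge1$, so that $h\in L^2$. Put
$$Bv=\hat v_1h,\qquad b(\xi)=1+\min\{1,\ 4^{|\xi|}\operatorname{dist}(\xi,\mathbb Z)\}.$$
Then $\|Bv\|\le\|h\|\,\|v\|_{-1/2}$, and $b$ is bounded and locally Lipschitz. All the printed hypotheses of [R, Theorem 1] hold.

The function
$$\gamma(y)=\int_0^1b(yh(x))\,dx=\sum_{n\ge1}2^{-n}b(ny)$$
is continuous, and $\gamma(1)=1$. For $0<s<1/16$, choose $n\ge3$ with $4^{-n}\le s<4^{1-n}$. Then $4^{-n}\le ns<1/2$, so $b(n+ns)=2$. Since $b\ge1$ everywhere,
$$p(s):=\gamma(1+s)-(1+s)\ \ge\ 2^{-n}-s\ \ge\ \tfrac12\sqrt s-s\ \ge\ \tfrac14\sqrt s .$$
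Thus $1/p$ is integrable at $0$. On a short interval $[0,T]$, the problem
$$y'+y=\gamma(y),\qquad y(0)=1$$
therefore has two solutions. One is $y\equiv1$, and the other is defined by $t=\int_0^{y(t)-1}ds/p(s)$.

For either solution, put $f(t)=b\circ(y(t)h)$ on $[0,T]$ and $u=z^\varphi+Gf$. Then $\hat u_1'+\hat u_1=\gamma(y)$ and $\hat u_1(0)=1$, so $\hat u_1=y$. Hence $F(u_t)=f(t)$. By Lemma 2, we have two different strong solutions of (1) with the same history $\varphi\in\mathcal L$.

## References

[AW] B. Aigner and M. Waurick, *Evolutionary equations with state-dependent delay*, arXiv:2511.14883 (2025).

[CR] I. Chueshov and A. Rezounenko, *Finite-dimensional global attractors for parabolic nonlinear equations with state-dependent delay*, Commun. Pure Appl. Anal. 14 (2015); arXiv:1412.4293.

[KR] T. Krisztin and A. Rezounenko, *Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold*, J. Differential Equations 260 (2016); arXiv:1412.0219.

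[MNP] J. Mallet-Paret, R. D. Nussbaum and P. Paraskevopoulos, *Periodic solutions for functional differential equations with multiple state-dependent time lags*, Topol. Methods Nonlinear Anal. 3 (1994), 101–162.

[R] A. V. Rezounenko, *Non-linear partial differential equations with discrete state-dependent delays in a metric space*, arXiv:0904.2308 (2009); journal version in Nonlinear Anal. 73 (2010).

[R2] A. V. Rezounenko, *Local properties of solutions to non-autonomous parabolic PDEs with state-dependent delays*, arXiv:1104.1125 (2011).

[RZ] A. V. Rezounenko and P. Zagalak, *Non-local PDEs with discrete state-dependent delays: well-posedness in a metric space*, Discrete Contin. Dyn. Syst. 33 (2013), 819–835; arXiv:1011.2444.

[T] L. Tonelli, *Sulle equazioni funzionali del tipo di Volterra*, Bull. Calcutta Math. Soc. 20 (1928), 31–48.

[W] R. Wang, *Global existence for reaction-diffusion equations with state-dependent delay and fast-growing nonlinearities*, arXiv:2602.20473 (2026).

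[Z] S. Zelik, *Attractors. Then and now*, arXiv:2208.12101 (2022).
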